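\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Mass spectra and decays of open-heavy tetraquark states\\ in the two-meson continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The improved chromomagnetic interaction (ICMI) model places $X_0(2900)$ at 2800 MeV and predicts deeply bound open-heavy tetraquarks that lattice QCD does not support. We restore the relative motion of the two mesons and multiply the ICMI interaction by a spatial profile of arbitrary shape, local or nonlocal, and bounded height. For the eight $qq\bar q\bar Q$ systems without an $s\bar s$ pair, we prove that the first open-charm level to bind is the isoscalar scalar $\bar D^*K^*$ level, which we identify with $X_0(2900)$. If the isoscalar $\bar DK$ channel is unbound and the profile is common to all flavors, every bound state of the ICMI model disappears. Levels can then remain only below the scalar $\bar D^*K^*$ and $B^*K^*$ thresholds. For profiles of unit height they lie at 2888--2902 MeV and 6200--6216 MeV. The $X_0(2900)$ mass then fixes that of its bottom partner to within 5 MeV, whatever the shape.
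\end{abstract}

\maketitle

\section{Introduction}

Color confinement allows hadrons made of two quarks and two antiquarks~\cite{review}. States with four different flavors are the cleanest examples, because they cannot mix with ordinary mesons.

LHCb found such a candidate, $X_0(2900)$ or $T^*_{cs0}(2870)$, with quark content $ud\bar s\bar c$ and $J^P=0^+$. Three analyses give masses of $2866\pm7\pm2$~\cite{L1}, $2914\pm11\pm15$~\cite{L2} and $2883\pm11\pm8$ MeV~\cite{L3}, close to the $\bar D^*K^*$ threshold at 2902 MeV. Lattice QCD, at pion masses from 239 to 700 MeV, finds attraction in the isoscalar $\bar DK$ channel, with evidence for a virtual state but no bound state~\cite{Cheung,Yeo}.

Guo, Li, Zhao and He~\cite{Guo} computed the $S$-wave $qq\bar q\bar Q$ spectrum in the ICMI model~\cite{Hogaasen,Weng}. They assigned $X_0(2900)$ to a level at 2800 MeV. They also obtained a scalar 139 MeV below the $\bar DK$ threshold, and many other bound states. Recent chromomagnetic surveys likewise identify matrix eigenvalues with masses~\cite{Man}. The need to include the continuum has long been recognized~\cite{JaffeLow,Rupp}. The closest calculations that include it are the four-body study of $Qs\bar q\bar q$ by Chen, Wu, Meng and Zhu~\cite{Chen}, and the coupled-channel study of the isoscalar scalar by Back, Oka, Park and Lee~\cite{Back}. Both find a pole near the $\bar D^*K^*$ threshold, and the first also finds a shallow $\bar DK$ bound state. These results are numerical and refer to particular potentials.

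In this paper we add the continuum to the ICMI model without choosing a potential. We determine which levels can bind, in eight flavor systems and for $J=0,1,2$, and we bound their masses for all profiles at once. The tools are standard: symmetric orthogonalization~\cite{Lowdin}, closed-channel projection~\cite{Feshbach}, and the variational and Birman--Schwinger principles~\cite{RS}. To our knowledge the classification and the mass bounds are new. They are exact statements about the Hamiltonian in Eq.~(\ref{Hc}), not about QCD.

Section II sets up the model and derives three general results. Section III applies them to the charm and bottom systems, and Sec.~IV gives a summary.

\section{The theoretical approach}

Let 1 and 2 be the quarks, 3 the light antiquark and 4 the heavy antiquark. The ICMI mass matrix is~\cite{Weng,Guo}
\begin{equation}
H=-\frac{3}{16}\sum_{i<j}\lambda_i\cdot\lambda_j\,(m_{ij}+u_{ij}s_{ij}),
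\qquad s_{ij}=\vec\sigma_i\cdot\vec\sigma_j ,
\end{equation}
where $u_{ij}=16v_{ij}/3$ in the notation of Ref.~\cite{Guo}. Pseudoscalar and vector mesons have masses $m_{ij}-3u_{ij}$ and $m_{ij}+u_{ij}$. Let $h$, $h'$ and $h''$ be the sums of $m_{ij}+u_{ij}s_{ij}$ over the pairings $(13)(24)$, $(14)(23)$ and $(12)(34)$. The eigenvalues of $h$ and $h'$ are the two-meson thresholds.

In terms of the diquark color, the two singlet--singlet states are
\begin{equation}
|1\rangle=\sqrt{\tfrac23}\,|6\rangle+\sqrt{\tfrac13}\,|\bar3\rangle,\qquad
|1'\rangle=\sqrt{\tfrac23}\,|6\rangle-\sqrt{\tfrac13}\,|\bar3\rangle .
\end{equation}
On an overall singlet, the two pairs of a pairing have the same color factor. Hence
\begin{equation}
H=Gh+G'h'+(1-G-G')h'',\qquad
G=\tfrac98|1\rangle\langle1|-\tfrac18,\qquad G'=\tfrac98|1'\rangle\langle1'|-\tfrac18 .
\end{equation}
This gives $\langle1|H|1\rangle=h$ and $\langle1'|H|1'\rangle=h'$. For distinguishable quarks, $H$ therefore has an eigenvalue at or below the lowest threshold, whatever the couplings. Such an eigenvalue is not evidence of binding, since $H$ contains no relative kinetic energy.

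We use the symmetrically orthogonalized color states $(|6\rangle\pm|\bar3\rangle)/\sqrt2$, with Pauli matrices $\tau_a$ acting on them. Then $G,G'=\frac7{16}\pm\frac{3\sqrt2}{8}\tau_3+\frac3{16}\tau_1$, and exactly
\begin{equation}\label{split}
H=T+W,\qquad T=\mathrm{diag}(h,h'),\qquad W=\eta\,\tau_3Z+\tfrac18(1-3\tau_1)Y,
\end{equation}
where
\begin{equation}
Z=\frac{h-h'}{2},\qquad Y=h''-\frac{h+h'}{2},\qquad \eta=\frac{3\sqrt2}{4}-1=0.06066 .
\end{equation}
We denote the spin-independent part of $Y$ by $\delta$.

For the first pairing we use the spin states $(\mathrm{PP},\mathrm{VV})$ for $J=0$, $(\mathrm{PV},\mathrm{VP},\mathrm{VV})$ for $J=1$, and VV for $J=2$. Here P and V mean pseudoscalar and vector, and the light meson comes first. For $J=2$ all $s_{ij}$ equal 1. For $J=0$,
\begin{equation}\label{s0}
s_{13}=s_{24}=\begin{pmatrix}-3&0\\0&1\end{pmatrix},\quad
s_{12}=s_{34}=\begin{pmatrix}0&-\sqrt3\\-\sqrt3&-2\end{pmatrix},\quad
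s_{14}=s_{23}=\begin{pmatrix}0&\sqrt3\\\sqrt3&-2\end{pmatrix}.
\end{equation}
For $J=1$, label the states with one spin down by $e_1,\dots,e_4$. The basis is $(e_1-e_3)/\sqrt2$, $(e_2-e_4)/\sqrt2$, $(e_1-e_2+e_3-e_4)/2$. Since $(1+s_{ij})/2$ exchanges two spins,
\begin{equation}\label{s1}
s_{ij}=1-2(e_i-e_j)(e_i-e_j)^{T}.
\end{equation}
For the second pairing we use the images of these states under $P=(1+s_{12})/2$. Then $T$ is diagonal, and
\begin{equation}\label{W}
W=\begin{pmatrix}Y/8+\eta Z&-\frac38YP\\[2pt]-\frac38PY&P(Y/8-\eta Z)P\end{pmatrix}.
\end{equation}
If quarks 1 and 2 have equal masses, then $h'=PhP$ and Eq.~(\ref{W}) splits into
\begin{equation}\label{Wpm}
W_\pm=\eta Z+\tfrac18(1\mp3P)Y .
\end{equation}
By the Pauli principle, $W_+$ describes a flavor-antisymmetric pair, such as $ud$ with $I=0$. The block $W_-$ describes $I=1$ and $ss$.

\textit{Relative motion.} The ICMI model assigns one spatial factor to all color-spin states. We keep this assumption and let the factor depend on the $S$-wave relative motion:
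\begin{equation}\label{Hc}
\mathcal H=T+\frac{p^2}{2\mu}+W\otimes F,\qquad 0\le F\le f .
\end{equation}
The diagonal matrix $\mu$ contains the physical reduced masses. Setting $p=0$ and $F=1$ returns the ICMI model.

The profile $F$ is any operator on the relative coordinate for which $|p|^{-1}F|p|^{-1}$ is compact. The continuum of each channel then starts at its threshold~\cite{RS}. The case $f=1$ includes the projector onto a compact wave function, and any short-range local profile whose maximum is the ICMI value. A Gaussian whose average over an equally wide Gaussian density is 1 has $f=2^{3/2}$. We allow all $f\le4$. The size of the profile is defined by
\begin{equation}
\ell^2=\sup_\psi\frac{\langle\psi|F|\psi\rangle}{\langle\psi|p^2|\psi\rangle}.
\end{equation}
A square well of unit height and radius $R$ has $\ell=2R/\pi$.

Order the thresholds of a given flavor and $J$ as $T_1\le T_2\le\dots$. Let $[\,\cdot\,]_k$ denote restriction to the channels $k,k+1,\dots$. A \textit{level below $T_k$} is an eigenvalue of $[\mathcal H]_k$ below $T_k$. For $k=1$ it is a bound state. For $k>1$ it is a closed-channel (Feshbach) level. We define the strength of channel $k$ as $g_k=-2\mu_kW_{kk}$.

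\textit{Result 1 (binding criterion).} There is a level below $T_k$ if $g_k>\ell^{-2}$. There is none if
\begin{equation}\label{crit}
\left[W+\frac{1}{2\mu\ell^2}+\frac{T-T_k}{f}\right]_k\ge0 .
\end{equation}
In particular, $W+1/(2\mu\ell^2)\ge0$ excludes levels below every threshold.

\textit{Proof.} If $g_k>\ell^{-2}$, some $\psi$ has $\langle p^2\rangle<g_k\langle F\rangle$. Placed in channel $k$, it has energy below $T_k$, so there is an eigenvalue below $T_k$. For the second claim, use $p^2\ge F/\ell^2$, $1\ge F/f$ and $[T-T_k]_k\ge0$. Then $[\mathcal H]_k-T_k$ is bounded below by the matrix in Eq.~(\ref{crit}) times $F$, which is nonnegative. Q.E.D.

\textit{Result 2 (mass bounds).} Define
\begin{equation}
\Phi(g)=\sup_{\|\psi\|=1}\langle\psi|gF-p^2|\psi\rangle\ge0 .
\end{equation}
This function vanishes exactly for $g\le\ell^{-2}$. For $0<g<g'$,
\begin{equation}\label{phi}
\frac{g'}{g}\,\Phi(g)\le\Phi(g')\le\Phi(g)+f\,(g'-g).
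\end{equation}
In a two-channel problem, the spectrum of $[\mathcal H]_2$ starts at $M_2=T_2-B_2$, where $2\mu_2B_2=\Phi(g_2)$. If $M_2>T_1$, the binding energy $B_1$ of the full problem satisfies
\begin{equation}\label{B1}
\Phi(g_1)\le2\mu_1B_1\le\Phi(g_1+\epsilon),\qquad \epsilon=\frac{2\mu_1fW_{12}^2}{M_2-T_1}.
\end{equation}

\textit{Proof.} Equation~(\ref{phi}) follows from
\[
\frac{g'}{g}(gF-p^2)\le g'F-p^2\le gF-p^2+f(g'-g).
\]
The left side of Eq.~(\ref{B1}) follows by using trial states in channel 1. For the right side, put $d=M_2-T_1$. Since $F^2\le fF$,
\begin{equation}
2|W_{12}\langle\psi_1|F|\psi_2\rangle|\le d\,\|\psi_2\|^2+\frac{fW_{12}^2}{d}\langle\psi_1|F|\psi_1\rangle .
\end{equation}
The first term is absorbed by $[\mathcal H]_2-T_1\ge d$. The second replaces $g_1$ by $g_1+\epsilon$. Q.E.D.

The upper bound in Eq.~(\ref{phi}) is optimal within our class. It is approached when $F/f$ projects onto a wave packet with sharply defined $|p|$.

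\textit{Result 3 (decay).} In the two-channel problem, give the upper channel a constant width $\Gamma$ by setting $T_2\to T_2-i\Gamma/2$. Let $\Psi=(0,\psi)$ be a normalized closed-channel level of mass $M_2$, and put $z=M_2-i\Gamma/2$. Then for all $t\ge0$,
\begin{equation}\label{decay}
\left|\langle\Psi|e^{-i\mathcal Ht}|\Psi\rangle-e^{-izt}\right|\le\left(\frac{2fW_{12}}{\Gamma}\right)^2 .
\end{equation}

\textit{Proof.} We have $(\mathcal H-z)\Psi=(\mathcal H^\dagger-z^*)\Psi=\chi$, where $\chi=(W_{12}F\psi,0)$. Put $a=\langle\Psi|e^{-i\mathcal Ht}|\Psi\rangle$ and $c=\langle\Psi|e^{-i\mathcal Ht}|\chi\rangle$. Then
\[
i\dot a=za+c,\qquad i\dot c=zc+\langle\chi|e^{-i\mathcal Ht}|\chi\rangle,\qquad a(0)=1,\quad c(0)=0 .
\]
The evolution is a contraction, so the last matrix element is at most $f^2W_{12}^2$ in modulus. Each of the two integrations contributes a factor of at most $2/\Gamma$. Q.E.D.

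\section{Mass spectra and decay modes}

\subsection{The model parameters}

We take the parameters of Ref.~\cite{Guo}, which were extracted from ordinary hadrons (Table~\ref{par}). We treat $nn\bar s\bar Q$, $nn\bar n\bar Q$, $ss\bar n\bar Q$ and $sn\bar n\bar Q$, with $n=u,d$ and $Q=c,b$. These eight systems contain all the flavor-exotic states. As in the ICMI model, annihilation is omitted. Systems with an $s\bar s$ pair are left out because their pseudoscalar thresholds are unphysical in this model.

For these eight systems, Ref.~\cite{Guo} lists 96 levels. Of these, 24 lie below the lowest $S$-wave threshold with the same $J$.

\begin{table}[h]
\caption{\label{par}Parameters of Ref.~\cite{Guo} in MeV.}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
pair&$nn$&$ns$&$ss$&$nc$&$sc$&$nb$&$sb$\\ \hline
$m_{q\bar q}$&616.34&792.17&--&1975.11&2076.24&5313.36&5403.28\\
$v_{q\bar q}$&29.798&18.656&--&6.591&6.743&2.126&2.273\\
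$m_{qq}$&723.86&904.83&1080.59&2085.58&2185.99&5413.07&5510.83\\
$v_{qq}$&18.277&12.824&6.445&4.063&4.148&1.235&1.304
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Tetraquark states with $ud\bar s\bar Q$ configuration and $I(J^P)=0(0^+)$}

Put $u=u_{13}+u_{24}$ and $w=u_{12}+u_{34}$. Equations~(\ref{s0}) and (\ref{Wpm}) give, for $W_+$,
\begin{align}
W_{11}&=-\tfrac1{16}\delta-\tfrac9{16}w-\left(\tfrac38+\tfrac32\eta\right)u,\nonumber\\
W_{22}&=\tfrac5{16}\delta-\tfrac{19}{16}w-\left(\tfrac18-\tfrac32\eta\right)u,\label{Wsc}\\
W_{12}&=\tfrac{\sqrt3}{16}\left[3\delta-5w+(2-8\eta)u\right].\nonumber
\end{align}
The values are in Table~\ref{sc}. As a check, the eigenvalues of $T+W$ are 2224.4 and 2799.9 MeV for charm, and 5654.5 and 6129.0 MeV for bottom, as in Ref.~\cite{Guo}.

\begin{table}[h]
\caption{\label{sc}The isoscalar scalars. Channel 1 is $\bar DK$ or $BK$, and channel 2 is $\bar D^*K^*$ or $B^*K^*$. The strengths $g_k$ are in GeV$^2$, and all other entries are in MeV.}
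\begin{ruledtabular}
\begin{tabular}{ccccccccccc}
$Q$&$\delta$&$T_1$&$T_2$&$2\mu_1$&$2\mu_2$&$W_{11}$&$W_{22}$&$W_{12}$&$g_1$&$g_2$\\ \hline
$c$&142.57&2363.3&2901.9&781.1&1235.4&$-138.93$&$-102.05$&3.64&0.10852&0.12607\\
$b$&129.16&5773.0&6216.4&902.9&1527.5&$-118.46$&$-87.42$&3.60&0.10696&0.13354
\end{tabular}
\end{ruledtabular}
\end{table}

The attraction is stronger in $\bar DK$ than in $\bar D^*K^*$. The kaon is light, however, so its kinetic energy is larger, and $g_2>g_1$. This reversal is what selects $X_0(2900)$.

Since $\Phi(g_2)\le fg_2$, we have $M_2\ge T_2+fW_{22}$. For $f\le4$, Eq.~(\ref{B1}) then gives $\epsilon<0.00033$ GeV$^2$ for charm and $\epsilon<0.00051$ GeV$^2$ for bottom. Thus $\bar DK$ is bound if $\ell^{-2}<g_1^c$, and unbound if $\ell^{-2}\ge0.1089$ GeV$^2$. The $BK$ channel is unbound if
\begin{equation}\label{g0}
\ell^{-2}\ge g_0\equiv0.108\ \mathrm{GeV}^2\qquad(\ell\le0.600\ \mathrm{fm}).
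\end{equation}

\subsection{The remaining configurations}

We now show that no other block has a level when Eq.~(\ref{g0}) holds. Apart from one case treated at the end, we do this by verifying
\begin{equation}\label{K}
\mathcal K\equiv W+\frac{g_0}{2\mu}\ge0
\end{equation}
and applying Result 1. Every channel has $2\mu<1532$ MeV, so it is enough to have $W\ge-70$ MeV.

\textit{Flavor-symmetric pairs.} For $P=+1$, the bounds $-3\le s_{ij}\le1$ give $Y\ge y_+\equiv\delta+u_{12}-3u_{34}-u$. For $P=-1$, the spins of 1 and 2 cancel, and $Y\le y_-\equiv\delta-3u_{12}+u_{34}$. Also $\|s_{13}-s_{23}\|=\|s_{24}-s_{14}\|=2\sqrt3$, so $\|Z\|\le\sqrt3\,u$. If $y_+\ge0$, Eq.~(\ref{Wpm}) therefore gives
\begin{equation}\label{Wm}
W_-\ge-\tfrac14\max(0,y_-)-\sqrt3\,\eta u
\end{equation}
for every $J$. Table~\ref{minus} shows that this is sufficient in all six cases.

\begin{table}[h]
\caption{\label{minus}Lower bounds on $W_-$ in MeV.}
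\begin{ruledtabular}
\begin{tabular}{lcccccc}
&$nn\bar s\bar c$&$nn\bar n\bar c$&$ss\bar n\bar c$&$nn\bar s\bar b$&$nn\bar n\bar b$&$ss\bar n\bar b$\\ \hline
$y_+$&39&56&132&95&115&201\\
$y_-$&$-128$&$-53$&216&$-156$&$-79$&202\\
Eq.~(\ref{Wm})&$-15$&$-21$&$-69$&$-12$&$-18$&$-63$
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Tensor states.} For $J=2$, both $Y$ and $Z$ are numbers. In the order $nn\bar s$, $nn\bar n$, $sn\bar n$, we find $Y=128,143,186$ MeV for charm and $Y=123,141,189$ MeV for bottom. In all cases $|Z|<13$ MeV. Hence $W\ge-Y/4-\eta|Z|>-49$ MeV.

\textit{Other scalar and axial states.} Table~\ref{Kt} lists $\mathcal K$, computed from Eqs.~(\ref{s0})--(\ref{Wpm}). Rounding the entries changes the eigenvalues by less than 4 MeV. We subtract 5 MeV from the diagonal and perform Gaussian elimination. All pivots are positive, which proves Eq.~(\ref{K}).

\begin{table}[h]
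\caption{\label{Kt}Upper triangle of $\mathcal K$ in MeV, with rows separated by semicolons, and the pivots of $\mathcal K-5$ MeV. The $nn$ rows refer to $W_+$. For $sn\bar n\bar Q$, the channels $(s\bar n)(n\bar Q)$ come before $(n\bar n)(s\bar Q)$.}
\begin{ruledtabular}
\begin{tabular}{ccll}
System&$J$&$\mathcal K$&Pivots\\ \hline
$nn\bar n\bar c$&0&$245,38;\ 17$&$240,6$\\
$nn\bar n\bar b$&0&$246,39;\ 15$&$241,4$\\
$nn\bar s\bar c$&1&$36,-19,1;\ 29,16;\ 42$&$31,12,15$\\
$nn\bar n\bar c$&1&$281,-38,29;\ 42,4;\ 64$&$276,32,54$\\
$nn\bar n\bar b$&1&$258,-27,31;\ 33,8;\ 35$&$253,25,21$\\
$sn\bar n\bar c$&0&$186,-51,-192,89;\ 132,128,-66;\ 463,-41;\ 122$&$181,113,206,27$\\
$sn\bar n\bar b$&0&$165,-44,-169,85;\ 115,124,-49;\ 443,-34;\ 105$&$160,98,198,19$\\
$sn\bar n\bar c$&1&$180,29,-24,-149,-68,54;\ 124,-8,-90,-79,-20;$&$175,114,117,253,33,81$\\
&&$125,86,-21,-35;\ 457,24,-17;\ 126,0;\ 120$&\\
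$sn\bar n\bar b$&1&$163,25,-30,-156,-54,63;\ 103,-8,-76,-67,-16;$&$158,94,97,212,26,43$\\
&&$108,95,-17,-46;\ 441,20,-23;\ 105,-1;\ 104$&
\end{tabular}
\end{ruledtabular}
\end{table}

Our axial matrices differ in some relative signs from those printed in the first version of Ref.~\cite{Guo}. That version gives 2417.9 MeV for the lowest axial $nn\bar s\bar c$ level. This exceeds the diagonal element $T_1+W_{11}=2403.4$ MeV of the $I=0$ block, which is a variational upper bound.

\textit{The isoscalar axial $ud\bar s\bar b$ states.} The thresholds of $B^*K$, $BK^*$ and $B^*K^*$ are 5818.4, 6171.0 and 6216.4 MeV, and
\begin{equation}
\mathcal K=\begin{pmatrix}13.32&-7.29&2.36\\-7.29&19.36&21.25\\2.36&21.25&12.62\end{pmatrix}\mathrm{MeV}.
\end{equation}
This matrix is not positive, so we use the full criterion (\ref{crit}) with $f=4$. For $k=3$, the single entry is positive. For $k=2$, the last entry becomes 23.96, and $19.36\times23.96>21.25^2$. For $k=1$, the diagonal becomes $(13.3,107.5,112.1)$, and the matrix is diagonally dominant. There is again no level.

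\subsection{The spectrum and its decays}

Sections III\,B and III\,C together prove the following.

\medskip
\noindent\textbf{Classification.} \textit{Let $f\le4$ and $\ell^{-2}\ge g_0$. In the eight systems, levels can occur only in the isoscalar scalar $ud\bar s\bar Q$ blocks, as follows.}
\begin{itemize}
\item \textit{There is a level below $B^*K^*$ exactly when $\ell^{-2}<g_2^b$, that is, $\ell>0.540$ fm.}
\item \textit{There is a level below $\bar D^*K^*$ exactly when $\ell^{-2}<g_2^c$, that is, $\ell>0.556$ fm.}
\item \textit{A $\bar DK$ bound state appears at a critical size between $0.598$ and $0.600$ fm.}
\item \textit{There is no $BK$ bound state.}
\end{itemize}

The profile may differ from one system to another in this statement. As the size grows, the scalar $\bar D^*K^*$ level is thus the first open-charm level to appear, and we identify it with $X_0(2900)$. For a square well of unit height, it is present without a $\bar DK$ bound state when $0.88\le R\le0.93$ fm.

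From here on we take one profile for all flavors. Let $B_X$ be the binding energy of the $\bar D^*K^*$ level.

\textit{Masses when $\bar DK$ is unbound.} This is the situation indicated by the lattice, although at unphysical pion masses. Result 1 then forces $\ell^{-2}\ge g_1^c>g_0$. By the classification, none of the eight systems has a bound state, so all 24 subthreshold levels of Ref.~\cite{Guo} are removed. Moreover $\Phi(g_1^c)=0$, and Eq.~(\ref{phi}) gives
\begin{equation}
B_X\le\frac{f(g_2^c-g_1^c)}{2\mu_2^c}=14.2f\ \mathrm{MeV},\qquad
B_{B^*K^*}\le\frac{f(g_2^b-g_1^c)}{2\mu_2^b}=16.4f\ \mathrm{MeV}.
\end{equation}
For $f=1$ the two levels, when present, satisfy
\begin{equation}
2887.7\le M_X<2901.9\ \mathrm{MeV},\qquad 6200.0\le M_{B^*K^*}<6216.4\ \mathrm{MeV}.
\end{equation}
These ranges replace the ICMI values 2799.9 and 6129.0 MeV. The charm range agrees with the measurements of Refs.~\cite{L2,L3}, and lies three standard deviations above that of Ref.~\cite{L1}. A level at 2866 MeV without a $\bar DK$ bound state requires $f>2.5$.

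\textit{Partner masses from $X_0(2900)$.} Now suppose only that $B_X>0$, so that $\Phi(g_2^c)=2\mu_2^cB_X$. Equations~(\ref{phi}) and (\ref{B1}) give, in MeV,
\begin{align}
0.856\,B_X&\le B_{B^*K^*}\le0.809\,B_X+4.9f,\nonumber\\
1.58\,B_X-22.5f&\le B_{\bar DK}\le1.37\,B_X,\label{part}\\
1.36\,B_X-21.2f&\le B_{BK}\le1.17\,B_X.\nonumber
\end{align}
The bottom partner therefore exists whenever the charm level does. For $f=1$, a charm level at 2883 MeV puts it at 6196--6200 MeV. A level at 2866 MeV puts it at 6182--6186 MeV, and also forces a $\bar DK$ state bound by at least 34 MeV.

The four-body results of Ref.~\cite{Chen} offer an outside comparison. They give $B_X=14$ MeV, for which Eq.~(\ref{part}) with $f=1$ requires
\[
11.9\le B_{B^*K^*}\le16.3,\qquad B_{\bar DK}\le19.2,\qquad B_{BK}\le16.4\quad(\mathrm{MeV}).
\]
The values found there are 14, 3 and 3 MeV, although that Hamiltonian is not of the form (\ref{Hc}).

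\textit{Decays.} Take $\Gamma=50$ MeV for the $K^*$ width. By Eq.~(\ref{decay}), both scalar levels follow the exponential law with this width, with an error below $0.022f^2$ in the survival amplitude. The measured width in Ref.~\cite{L1} is $57\pm12\pm4$ MeV. The main decay modes in the model are $\bar D^*K\pi$ and $B^*K\pi$. The coupling $W_{12}$ to the discovery channel $\bar DK$ is small because of a cancellation in Eq.~(\ref{Wsc}). A realistic $\bar DK$ branching fraction probably needs pion exchange, which we have not included.

\textit{Stability of the ordering.} By Eq.~(\ref{Wsc}), $g_2^c>g_1^c$ holds for $\delta<2.363w-0.740u=183$ MeV. The actual value is 143 MeV.

The ordering also survives two other ways of matching compact states to channels. One may identify the channel amplitudes with the coefficients of $|1\rangle$ and $|1'\rangle$, or with the overlaps with these states, as in the decay formula of Ref.~\cite{Guo}. In the $I=0$ sector this replaces $H-E$ by
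\[
L(E)=U(H-E)U,\qquad U=(1+P/3)^{\pm1/2},
\]
respectively. For $f=1$, the operator $\mathcal H-E$ becomes $p^2/2\mu+(1-F)(T-E)+FL(E)$, which decreases with $E$. The proof of Result 1 then applies unchanged. The $\bar D^*K^*$ level exists for $\ell^{-2}<-2\mu_2L_{22}(T_2)$. The $\bar DK$ channel is unbound for $\ell^{-2}\ge2\mu_1(L_{12}^2/L_{22}-L_{11})$, evaluated at $E=T_1$. The values are
\[
\begin{array}{c|cccc|cc}
\text{exponent}&L_{11}(T_1)&L_{12}(T_1)&L_{22}(T_1)&L_{22}(T_2)&\bar D^*K^*&\bar DK\\ \hline
+1/2&-150.9&-32.2&350.5&-98.3&0.1215&0.1202\\
-1/2&-115.3&60.4&560.4&-146.5&0.181&0.095
\end{array}
\]
with $L$ in MeV and the two limits on $\ell^{-2}$ in GeV$^2$. In both cases $\bar D^*K^*$ binds before $\bar DK$, though only narrowly in the first. The numerical mass ranges above refer to Eq.~(\ref{Hc}) only.

\section{Summary}

We have written the ICMI mass matrix exactly as thresholds plus an interaction, and restored the relative motion with an arbitrary profile of height $f\le4$. Among the open-charm systems without an $s\bar s$ pair, the isoscalar scalar $\bar D^*K^*$ level binds first. If $\bar DK$ is unbound and the profile is common to all flavors, no bound tetraquark remains, and only $X_0(2900)$ and its scalar bottom partner can survive as closed-channel levels. Their masses obey bounds that do not depend on the shape of the profile. The bottom partner is expected near 6.2 GeV, with no bound spin partners. This distinguishes the model from the molecular calculation of Ref.~\cite{Oset}, which finds six bound $B^{(*)}K^{(*)}$ states.

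The results have three limits. First, the size $\ell$ is not predicted, so the existence of $X_0(2900)$ is an input that constrains it. Second, we have assumed one profile for all color-spin terms, and have omitted $D$ waves and pion exchange. Third, the absence of a level does not exclude virtual-state poles or threshold cusps. We therefore make no claim against the additional unphysical-sheet poles found on the lattice~\cite{Yeo}. Within this model, $T_{c\bar s0}(2900)$~\cite{L4} cannot be a closed-channel level when $\bar DK$ is unbound, and would need an explanation of that kind.

\end{document}
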